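\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\F{\mathcal F}
\newcommand\HH{\mathcal H}
\newcommand\I{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Int{\mathcal{I}_S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremBD}{Theorem BD}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Ratios of submartingales and the Bichteler--Dellacherie theorem]{Ratios of submartingales and a short proof of the Bichteler--Dellacherie theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bichteler--Dellacherie theorem by showing that the exponential of a good integrator is the ratio of two bounded submartingales. These are monotone limits of an explicit backward recursion. The argument is self-contained: it uses no change of measure, convex combinations, quasimartingales or stochastic calculus, and it does not assume the Doob--Meyer theorem.

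\bigskip

\noindent\emph{Keywords:} Bichteler--Dellacherie theorem, good integrators, submartingales, dynamic programming.\\
\emph{Mathematics Subject Classification (2020):} 60G05, 60G44, 60H05
\end{abstract}

\maketitle

\section{Introduction}

According to the Bichteler--Dellacherie theorem, a process $S$ whose elementary integral is continuous, even in a very weak sense, must be a local martingale plus a process of finite variation. The purpose of this note is to give a short proof.

In the deterministic case the theorem comes down to Jordan's decomposition of a function into a difference of two increasing functions. For processes, the corresponding decomposition into a difference of submartingales can only hold locally, and finding suitable stopping times is a main difficulty of the elementary proofs. We show that this difficulty disappears if differences are replaced by ratios. Every good integrator, bounded or not, satisfies
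\[
e^{S}=U/V
\]
for two submartingales $U,V$ with values in $(0,1]$ whose paths stay away from $0$. The process $U$ is the decreasing limit of a one-line recursion, and its positivity follows from Markov's inequality. It then remains to take logarithms.

\section{Setting and main statement}

We work on a probability space $(\Omega,\F,\P)$ with a filtration $(\F_t)_{t\in[0,1]}$ satisfying the usual conditions. Consider stopping times $0\le\sigma_1\le\dots\le\sigma_{m+1}\le1$ and bounded $\F_{\sigma_i}$-measurable random variables $H^i$. They determine a \emph{simple integrand} $H$ and its integral against a real-valued adapted process $S$:
\[
H=\sum_{i=1}^m H^i\,\I_{(\sigma_i,\sigma_{i+1}]},\qquad
\Int(H)=\sum_{i=1}^m H^i\,(S_{\sigma_{i+1}}-S_{\sigma_i}).
\]
A c\`adl\`ag adapted process $S$ is a \emph{good integrator} if $\Int(H^n)\to0$ in probability whenever $H^n$ are simple integrands with $\|H^n\|_\infty:=\|\sup_t|H^n_t|\,\|_{L^\infty}\to0$.

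Stopping times may take the value $\infty$. A property holds \emph{locally} for $S$ if it holds for the stopped processes $S^{\tau_k}$ along some increasing sequence of stopping times with $\P(\tau_k=\infty)\to1$.

\begin{theoremBD}
Every good integrator $S=(S_t)_{t\in[0,1]}$ is a semimartingale: $S=M+A$, where $M$ is a c\`adl\`ag local martingale and $A$ is a c\`adl\`ag adapted process of finite variation.
\end{theoremBD}

The result is due to Bichteler \cite{Bi79,Bi81} and Dellacherie \cite{De80}; see \cite{DeMe82} for its history and for the contribution of Mokobodzki. We shall deduce it from the following representation, in which $D$ denotes the set of dyadic rationals in $[0,1]$.

\begin{theorem}\label{Ratio}
Let $S$ be a good integrator. There are submartingales $(U_t)_{t\in D}$ and $(V_t)_{t\in D}$ with values in $[0,1]$ such that, almost surely,
\[
\inf_{t\in D}\,(U_t\wedge V_t)>0\qquad\text{and}\qquad S_t=\log U_t-\log V_t\quad\text{for all }t\in D.
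\]
\end{theorem}

The textbook proof of Theorem BD \cite{DeMe82,Pr05} uses a separation theorem to find an equivalent measure under which $S$ is a quasimartingale, and concludes with the theorems of Rao, Doob--Meyer and Girsanov. Lowther \cite{Lo11} argues by an orthogonal decomposition. Beiglb\"ock, Schachermayer and Veliyev \cite{BeScVe11} estimate both parts of the discrete Doob decompositions of $S$ and pass to the limit along convex combinations.

The simplest earlier proof known to us is that of Beiglb\"ock and Siorpaes \cite{BeSi14}. After reducing to bounded $S$, they bound its mean variation along the $n$-th dyadic partition up to a stopping time $\varrho_n$. They merge the $\varrho_n$ into one stopping time by means of Mazur's lemma and Egorov's theorem, and then apply the theorems of Rao and Doob--Meyer. We keep their guiding analogy with Jordan's decomposition, and their idea of testing $S$ against an optimal integrand on each partition. However, our approximations are bounded and monotone in $n$, so nothing has to be stopped before taking the limit. This removes the merging of stopping times, Rao's theorem and the reduction to bounded $S$. Since our submartingales are bounded, the Doob--Meyer theorem can also be replaced by a few lines (Lemma \ref{Doob}).

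Two ideas come from mathematical finance. The closest precedent for Theorem \ref{Ratio} is due to Kardaras and Platen \cite{KaPl11}. For nonnegative $S$ satisfying a no-arbitrage condition they find $Y>0$ such that $Y$ and $YS$ are supermartingales, and conclude by the Doob--Meyer theorem and It\^o's formula. Their $Y$ is built from discrete num\'eraire portfolios and convex combinations. Our $U$ is instead the value process of an exponential utility problem. The submartingale property of such processes is a standard instance of dynamic programming; see Mania and Schweizer \cite{MaSc05}, where $S$ is a semimartingale by assumption. We have not found this device used to prove Theorem BD.

Section 3 contains two lemmas on bounded submartingales. Theorem \ref{Ratio} is proved in Section 4 and Theorem BD in Section 5. Section 6 records two by-products. Besides the basic properties of conditional expectations, the proof of Theorem BD uses three standard facts: martingales have c\`adl\`ag versions; a stopped c\`adl\`ag martingale is a martingale; and a bounded sequence in $L^2$ has a weakly convergent subsequence.

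We end with some notation. Put $x^-=\max(-x,0)$ and $D_n=\{0,2^{-n},2\cdot2^{-n},\dots,1\}$. When $n$ is fixed and $t\in D_n\setminus\{1\}$, we write $t'=t+2^{-n}$. Since $D$ is countable, relations between processes indexed by $D$ hold simultaneously outside one null set, which we ignore. Let $\HH$ be the set of integrands
\[
H=\sum_{t\in D_n\setminus\{1\}}h_t\,\I_{(t,t']},\qquad n\ge1,\quad h_t\ \text{$\F_t$-measurable with values in }\{0,1\}.
\]
The good integrator property will enter only through
\begin{equation}\label{Hyp}
p(c):=\sup_{H\in\HH}\P\big(S_1^-+\Int(H)>c\big)\longrightarrow0\qquad(c\to\infty).
\end{equation}
Indeed, if \eqref{Hyp} failed, there would be $H^m\in\HH$ such that $(S_1^-+\Int(H^m))/m$ does not tend to $0$ in probability. Then neither does $\Int(H^m/m)$, although $\|H^m/m\|_\infty\le 1/m$.

\section{Bounded submartingales}

We need to decompose only bounded submartingales, and the increasing part need not be predictable. For this the first step of Rao's proof \cite{Ra69} of the Doob--Meyer theorem suffices, and it can be carried out in $L^2$.

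\begin{lemma}\label{Doob}
Let $(Y_t)_{t\in D}$ be a bounded submartingale. There is a c\`adl\`ag square integrable martingale $(M_t)_{t\in[0,1]}$ such that $Y-M$ is increasing on $D$.
\end{lemma}

\begin{proof}
We may assume $0\le Y\le1$. For fixed $n$ put $a_s=\E[Y_{s'}-Y_s|\F_s]\ge0$ and $A^n_t=\sum_{s\in D_n,\,s<t}a_s$. For $t\in D_n$ we have
\begin{equation}\label{Comp}
\E[A^n_1-A^n_t|\F_t]=\E[Y_1-Y_t|\F_t]\le1.
\end{equation}
Since $(A^n_1)^2\le2\sum_s a_s(A^n_1-A^n_s)$, this gives $\E[(A^n_1)^2]\le2\,\E[A^n_1]\le2$. Hence a subsequence of $(A^n_1)_n$ converges weakly in $L^2$ to some $\xi$. Let $M$ be a c\`adl\`ag version of $\E[Y_1-\xi|\F_t]$.

Conditional expectation is weakly continuous on $L^2$. So by \eqref{Comp}, for every $t\in D$,
\[
A^n_t=Y_t-\E[Y_1-A^n_1|\F_t]\longrightarrow Y_t-M_t
\]
weakly along the subsequence. Each $A^n$ is increasing, and weak limits preserve inequalities.
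\end{proof}

Logarithms are handled by the familiar trick of writing a function as a difference of convex functions.

\begin{lemma}\label{Log}
Let $(Y_t)_{t\in D}$ be a bounded submartingale and $k\ge1$. Then $\log(1\vee kY)$ is the difference of two bounded submartingales.
\end{lemma}

\begin{proof}
The process $Z=1\vee kY$ is a bounded submartingale. So is $Z-\log Z$, by Jensen's inequality, because $z-\log z$ is convex and increasing on $[1,\infty)$. Now $\log Z=Z-(Z-\log Z)$.
\end{proof}

\section{The core of the proof}

We now prove Theorem \ref{Ratio}. Suppose for a moment that $S$ is deterministic. To make both $U$ and $e^{-S}U$ increasing on $D_n$, with $U$ as large as possible given its final value, one works backwards and sets
\[
U_t=\min\big\{U_{t'},\ U_{t'}\,e^{-(S_{t'}-S_t)}\big\}.
\]
Then $\log (U_1/U_t)$ is the sum of the positive increments of $S$ after time $t$. Thus $U$ stays away from $0$ as $n\to\infty$ exactly when $S$ has finite variation, and $S=\log U-\log(e^{-S}U)$ becomes a Jordan decomposition.

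In the general case we insert conditional expectations. Define $(U^n_t)_{t\in D_n}$ by $U^n_1=e^{-S_1^-}$ and
\begin{equation}\label{Rec}
U^n_t=\min\Big\{\E\big[U^n_{t'}\,\big|\,\F_t\big],\ \E\big[U^n_{t'}\,e^{-(S_{t'}-S_t)}\,\big|\,\F_t\big]\Big\}.
\end{equation}
All variables here are nonnegative, so no integrability of $S$ is needed.

\begin{lemma}\label{Mono}
For each $t\in D$ the sequence $U^n_t$ decreases to a limit $U_t$. Both $U$ and $V:=e^{-S}U$ are submartingales on $D$ with values in $[0,1]$.
\end{lemma}

\begin{proof}
With $V^n:=e^{-S}U^n$, the recursion reads
\[
U^n_t=\min\big\{\E[U^n_{t'}|\F_t],\ e^{S_t}\,\E[V^n_{t'}|\F_t]\big\}.
\]
Hence $U^n_t\le\E[U^n_{t'}|\F_t]$ and $V^n_t\le\E[V^n_{t'}|\F_t]$. As $U^n_1=1\wedge e^{S_1}$ and $V^n_1=1\wedge e^{-S_1}$, both $U^n$ and $V^n$ are $[0,1]$-valued submartingales on $D_n$.

In particular $U^{n+1}$ and $V^{n+1}$ are submartingales on the coarser grid $D_n$. So for consecutive points $t<t'$ of $D_n$,
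\[
U^{n+1}_t\le\min\big\{\E[U^{n+1}_{t'}|\F_t],\ e^{S_t}\,\E[V^{n+1}_{t'}|\F_t]\big\}.
\]
Since $U^{n+1}_1=U^n_1$, backward induction gives $U^{n+1}\le U^n$ on $D_n$. The submartingale inequalities pass to the limit by bounded convergence.
\end{proof}

The next lemma says that $U$ can be small only if some integrand in $\HH$ has a large integral.

\begin{lemma}\label{Pos}
For every $c>0$ we have $\P\big(\inf_{t\in D}U_t<e^{-2c}\big)\le p(c)+e^{-c}$.
\end{lemma}

\begin{proof}
Fix $n$. Let $h_t=0$ where the minimum in \eqref{Rec} is attained by the first entry, and $h_t=1$ elsewhere. Then $h_t$ is $\F_t$-measurable and $U^n_t=\E[U^n_{t'}e^{-h_t(S_{t'}-S_t)}|\F_t]$. Iterating, we obtain for $t\in D_n$
\begin{equation}\label{Value}
U^n_t=\E\Big[\exp\Big(-S_1^--\sum_{s\in D_n,\ t\le s<1}h_s(S_{s'}-S_s)\Big)\,\Big|\,\F_t\Big].
\end{equation}
We start using $h$ as soon as $U^n$ is small. That is, we set
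\[
\sigma=\inf\{t\in D_n:U^n_t<e^{-2c}\},\qquad H=\sum_{s\in D_n\setminus\{1\}}\I_{\{\sigma\le s\}}\,h_s\,\I_{(s,s']}\in\HH,
\]
and $X=S_1^-+\Int(H)$. On $\{\sigma=t\}\in\F_t$ the exponential in \eqref{Value} equals $e^{-X}$. Therefore
\[
\E\big[\I_{\{\sigma<\infty\}}e^{-X}\big]=\sum_{t\in D_n}\E\big[\I_{\{\sigma=t\}}U^n_t\big]\le e^{-2c},
\]
and Markov's inequality yields
\[
\P(\sigma<\infty)\le\P(X>c)+e^{c}\,\E\big[\I_{\{\sigma<\infty\}}e^{-X}\big]\le p(c)+e^{-c}.
\]
By Lemma \ref{Mono}, the events $\{\sigma<\infty\}=\{\min_{D_n}U^n<e^{-2c}\}$ increase to $\{\inf_DU<e^{-2c}\}$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ratio}]
Take $U$ and $V$ from Lemma \ref{Mono}. Letting $c\to\infty$ in Lemma \ref{Pos} and using \eqref{Hyp}, we get $\inf_DU>0$ almost surely. The paths of $S$ are c\`adl\`ag, hence bounded, so $V=e^{-S}U$ also satisfies $\inf_DV>0$. Finally $S=\log U-\log V$ on $D$ by the definition of $V$.
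\end{proof}

\section{Good integrators are semimartingales}

What is left is to apply Section 3 before $U$ or $V$ gets small, and to paste the pieces together in the usual way.

\begin{proof}[Proof of Theorem BD]
Let $U,V$ be as in Theorem \ref{Ratio}. Put $\tau_0=0$ and, for $k\ge1$,
\[
\tau_k=\inf\{t\in D:U_t\wedge V_t<1/k\},\qquad Y^k=\log(1\vee kU)-\log(1\vee kV).
\]
The $\tau_k$ are stopping times, since the filtration is right-continuous. They increase with $k$, and almost surely $\tau_k=\infty$ for all large $k$.

By Lemmas \ref{Log} and \ref{Doob} there is a c\`adl\`ag square integrable martingale $M^k$ such that $Y^k-M^k$ has finite variation on $D$. On $D\cap[0,\tau_k)$ we have $Y^k=S$. As $S-M^k$ is right-continuous and $1\in D$, it follows that $S-M^k$ has finite variation on $[0,1]\cap[0,\tau_k)$. Including the time $\tau_k$ adds at most one jump. Hence
\[
A^k:=(S-M^k)^{\tau_k}
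\]
has finite variation on $[0,1]$. Now define
\[
M=\sum_{k\ge1}\big((M^k)^{\tau_k}-(M^k)^{\tau_{k-1}}\big),\qquad
A=S_0+\sum_{k\ge1}\big(A^k-(A^k)^{\tau_{k-1}}\big).
\]
On almost every path only finitely many terms are nonzero. So $M$ and $A$ are c\`adl\`ag and adapted, $A$ has finite variation, and
\[
M+A=S_0+\sum_{k\ge1}(S^{\tau_k}-S^{\tau_{k-1}})=S.
\]
The stopped process $M^{\tau_j}$ is the sum of the first $j$ terms defining $M$, each of which is a martingale. Thus $M$ is a local martingale.
\end{proof}

\section{Consequences of the proof}

Beiglb\"ock and Siorpaes \cite{BeSi14} reach Theorem BD through the following reformulation. It can be read off from the objects just constructed.

\begin{corollary}
A bounded good integrator is locally the difference of two c\`adl\`ag submartingales.
\end{corollary}

\begin{proof}
On $D$, the process $Y^k-M^k$ is a signed sum of four increasing processes with square integrable values at $0$ and $1$. Its variation is therefore integrable. The extra jump of $A^k$ at $\tau_k$ is at most $2\|S\|_\infty+2\sup_t|M^k_t|$, which is integrable by Doob's maximal inequality. So the variation process $W$ of $A^k$ is integrable. The processes $W$ and $A^k+W$ are c\`adl\`ag, adapted, integrable and increasing, and
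\[
S^{\tau_k}=\big((M^k)^{\tau_k}+A^k+W\big)-W
\]
is the required decomposition.
\end{proof}

Section 4 used only the one-sided bound \eqref{Hyp}, and Section 5 used only the conclusion of Theorem \ref{Ratio}. We can combine this with the classical converse of Theorem BD, that every semimartingale is a good integrator (see \cite{Pr05}), which has played no role so far. The result is that the ratio representation characterizes semimartingales.

\begin{corollary}
For a c\`adl\`ag adapted process $S$ the following are equivalent.
\begin{enumerate}
\item $S$ is a good integrator.
\item $\sup_{H\in\HH}\P(\Int(H)>c)\to0$ as $c\to\infty$.
\item $e^S=U/V$ on $D$ for two $[0,1]$-valued submartingales $U,V$ with $\inf_D(U\wedge V)>0$ almost surely.
\item $S$ is a semimartingale.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $S_1^-$ is finite, (2) is equivalent to \eqref{Hyp}. So Sections 2, 4 and 5 prove $(1)\Rightarrow(2)$, $(2)\Rightarrow(3)$ and $(3)\Rightarrow(4)$, respectively, and $(4)\Rightarrow(1)$ is the converse just quoted.
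\end{proof}

\end{document}
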